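\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newcommand{\td}{tree-decom\-po\-si\-tion}
\newcommand{\V}{\mathcal V}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of the structure theorem\\ for graphs of bounded block number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wei\ss auer showed that a graph with no $(k+1)$-block has a \td\ whose torsos
each have at most~$k$ vertices of degree $2k(k-1)$ or more. We give a short
proof from first principles, which also lowers the degree bound to~$k^2$. Among
the \td s of adhesion at most~$k$, we take one for which as few vertex sets as
possible are contained in a part. One exchange argument and a direct count then
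suffice.
\end{abstract}

\section{Introduction}

Call a set of~$k$ or more vertices of a graph~$G$ \emph{$(<\!k)$-inseparable} if
any two of them remain connected whenever fewer than~$k$ other vertices are
deleted from~$G$. The \emph{$k$-blocks} of~$G$ are the maximal sets of this
kind, and its \emph{block number} is the largest~$k$ for which one exists.

Carmesin, Diestel, Hundertmark and Stein~\cite{CDHS} showed how to distinguish
the $k$-blocks of a graph by a \td, and Carmesin, Diestel, Hamann and
Hundertmark~\cite{CDHH} studied conditions that force a $k$-block. The structure
of the graphs that have none was described by Wei\ss auer~\cite[Theorem~1]{W}; a
version without explicit bounds is implicit in work of
Dvo\v{r}\'{a}k~\cite{Dv}. We prove Wei\ss auer's theorem in the following form.

\begin{theorem}\label{main}
The following hold for every graph~$G$ and every integer $k \geq 2$.
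\begin{enumerate}[(i)]
\item If there is no $(k+1)$-block in~$G$, then $G$ admits a \td\ of adhesion at
most~$k$ whose torsos each have at most~$k$ vertices of degree at least~$k^2$.
\item If $G$ admits a \td\ whose torsos each have at most~$k$ vertices of degree
at least~$k$, then there is no $(k+1)$-block in~$G$.
\end{enumerate}
\end{theorem}

In~\cite{W}, part~(i) has the weaker degree bound $2k(k-1) \geq k^2$. The
adhesion is stated there as less than~$k$, whereas the proof given there yields
at most~$k$. The latter is the correct statement: we show that the strict bound
is false for every $k \geq 2$.

The original proof of~(i) chooses a \td\ whose sequence of part sizes is
lexicographically minimal. By the exchange argument that Bellenbaum and
Diestel~\cite{BD} gave for a theorem of Thomas~\cite{Th}, this decomposition is
lean. A second exchange argument shows that its adhesion sets are neighborhoods
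of connected sets. Large degree in a torso is then turned into a large fan, and
leanness is used to link two such fans. Cygan et al.~\cite{Cy} later worked with
a weaker property than leanness, the unbreakability of every part. They obtain
it from the same exchange, using Menger's Theorem and a two-level potential that
treats large and small parts separately, and they too follow this with a second
modification of the decomposition.

We keep the exchange operation of~\cite{BD} and the notion of unbreakability
from~\cite{Cy}, and simplify the argument in three places.
\begin{itemize}
\item We minimize a single number: how many vertex sets are contained in a part.
This can be compared node by node before and after the exchange, with no
tie-breaking and no cases.
\item The second exchange is dropped, because its conclusion follows in a few
lines from unbreakability.
\item Degrees in a torso are bounded directly from a separator. No fans are
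needed, and this is where the bound improves.
\end{itemize}
The proof relies on no outside result, not even Menger's Theorem. Avoiding
disjoint paths by moving a minimum separator is not a new idea: see
Korhonen~\cite[Section~3]{Ko}, and Geelen and Joeris~\cite{GJ} for a related
uncrossing argument. Potentials that are exponential in the sizes of the parts
also occur in~\cite{Cy,Ko}. Ours differs from these in subtracting a term for
each adhesion set, and it is this term that makes the comparison immediate.

Section~\ref{prelims} fixes notation, and Section~\ref{structure} contains the
proof of Theorem~\ref{main}. The example concerning the adhesion is given in
Section~\ref{adhesion}, and Section~\ref{remarks} closes with two remarks.

\section{Preliminaries}\label{prelims}

Throughout, $G = (V,E)$ is a finite simple graph. For $X \sub V$ we write $N(X)$
for the set of vertices outside~$X$ with a neighbor in~$X$. A \emph{separation}
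is a pair $(A,B)$ with $A \cup B = V$ and no edge between $A \sm B$ and
$B \sm A$. Its \emph{separator} is $A \cap B$, its \emph{order} is $|A \cap B|$,
and it \emph{separates} each vertex of $A \sm B$ from each vertex of $B \sm A$.
Thus $G$ has a $(k+1)$-block if and only if it has $k+1$ vertices no two of
which are separated by a separation of order at most~$k$.

A \emph{\td} $(T,\V)$ of~$G$ assigns a \emph{part} $V_t \sub V$ to each node~$t$
of a finite tree~$T$, so that the ends of each edge of~$G$ share a part and the
nodes at which any given vertex occurs form a non-empty subtree. The
intersections of parts at adjacent nodes are the \emph{adhesion sets}, and the
\emph{adhesion} is their largest size (zero if there are none). The \emph{torso}
at~$t$ arises from $G[V_t]$ by making $V_s \cap V_t$ complete for every
neighbor~$s$ of~$t$.

Suppose a root~$r$ of~$T$ has been chosen. Let $W_t$ be the union of the parts
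at~$t$ and its descendants. For $t \neq r$ with parent~$p$, put
\[
S_t := V_t \cap V_p \qquad\text{and}\qquad D_t := W_t \sm S_t .
\]
Then $D_t$ consists of the vertices that occur only at~$t$ or its descendants.
Hence:
\begin{enumerate}[(D1)]
\item $N(D_t) \sub S_t$;
\item every $D_t$ is disjoint from~$V_r$, and every vertex outside~$V_r$ lies
in~$D_t$ for exactly one child~$t$ of~$r$.
\end{enumerate}

The following fact is standard.

\begin{lemma}\label{inpart}
In a \td\ of adhesion less than~$\ell$, every $(<\!\ell)$-inseparable set~$X$ is
contained in a part.
\end{lemma}

\begin{proof}
Choose any root, and a node~$t$ furthest from it with $X \sub W_t$. If
$X \not\sub V_t$, then $X$ meets~$D_s$ for some child~$s$ of~$t$. But $X$ also
has a vertex outside~$W_s$, so by~(D1) deleting~$S_s$ separates two vertices
of~$X$, a contradiction.
\end{proof}

\section{Decomposing graphs without $k$-blocks}\label{structure}

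We begin with the easy direction, where we follow~\cite{W} except that a
separator takes the place of disjoint paths.

\begin{proof}[Proof of Theorem~\ref{main}~(ii)]
No torso contains $K_{k+1}$, so the adhesion is at most~$k$. Suppose $X$ is a
$(k+1)$-block. By Lemma~\ref{inpart} it lies in a part~$V_r$; take~$r$ as the
root. As $|X| > k$, there is an $x \in X$ whose neighborhood~$Y$ in the torso
at~$r$ has size less than~$k$, and there is a $y \in X \sm (Y \cup \{x\})$. On
any $x$--$y$ path in~$G$, consider the first vertex after~$x$ that lies
in~$V_r$. By (D1) and~(D2), it is adjacent to~$x$ or lies with~$x$ in~$S_t$ for
a child~$t$ of~$r$. So it belongs to~$Y$. Hence deleting~$Y$ separates~$x$
from~$y$, a contradiction.
\end{proof}

We turn to~(i). A separation $(A,B)$ \emph{breaks} a set $X \sub V$ if
\[
|X \cap A| > |A \cap B| \qquad\text{and}\qquad |X \cap B| > |A \cap B| .
\]
Call $X$ \emph{$k$-unbreakable} if no separation of order at most~$k$ breaks it.
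The statement of the next lemma is known~\cite{BD,CDHH,Cy}; our contribution is
the weight used to prove it.

\begin{lemma}\label{unbreakable}
Every graph has a \td\ of adhesion at most~$k$ whose parts are all
$k$-unbreakable.
\end{lemma}

\begin{proof}
The \emph{weight} of a \td\ is the number of subsets of~$V$ that are contained
in at least one part. The nodes whose parts contain such a set form a subtree.
Fixing any root~$r$ and counting each set at the node of its subtree closest
to~$r$, we see that the weight equals
\begin{equation}\label{weight}
2^{|V_r|} + \sum_{t \neq r} 2^{|S_t|} \bigl( 2^{|V_t \sm S_t|} - 1 \bigr) .
\end{equation}
Among the \td s of adhesion at most~$k$, which include the one with a single
part, let $(T,\V)$ have minimum weight. Suppose some part~$V_r$ is not
$k$-unbreakable, and take~$r$ as the root. Let $(A,B)$ be a separation of
minimum order that breaks~$V_r$, and put $Z := A \cap B$. Then $|Z| \leq k$.

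For each node~$t$ define
\[
V_t^A := (V_t \sm B) \cup (Z \cap W_t), \qquad
V_t^B := (V_t \sm A) \cup (Z \cap W_t) .
\]
The sets $V_t^A$ form a \td\ of $G[A]$: a vertex of $A \sm B$ occurs at the same
nodes as before, and a vertex of~$Z$ occurs at its former nodes and all their
ancestors. Likewise the sets $V_t^B$ form a \td\ of $G[B]$, on a second copy
of~$T$. Both root parts contain~$Z$, so joining the two roots by an edge gives a
\td\ of~$G$. The new edge has adhesion set~$Z$. For $t \neq r$, the part $V_t^A$
meets the part at its parent in
\[
S_t^A := (S_t \sm B) \cup (Z \cap W_t) = (S_t \cap A) \cup (Z \cap D_t) ,
\]
and $S_t^B$ is defined symmetrically. We claim that
\begin{equation}\label{shrink}
|S_t^A| \leq |S_t| \qquad\text{and}\qquad |S_t^B| \leq |S_t| .
\end{equation}
Indeed, $(A \cup W_t,\, B \sm D_t)$ is a separation by~(D1), with separator
$(Z \sm D_t) \cup (S_t \sm A)$. By~(D2), neither side has lost a vertex
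of~$V_r$. If its order were less than~$|Z|$, it would therefore break~$V_r$,
contrary to the choice of $(A,B)$. Hence $|Z \cap D_t| \leq |S_t \sm A|$. This
is the first inequality in~\eqref{shrink}, and the second follows by symmetry.
In particular, the new decomposition has adhesion at most~$k$.

Now evaluate~\eqref{weight} for the new decomposition, rooted at either copy
of~$r$. For $t \neq r$, the sets
\[
V_t^A \sm S_t^A = (V_t \sm S_t) \sm B \qquad\text{and}\qquad
V_t^B \sm S_t^B = (V_t \sm S_t) \sm A
\]
are disjoint subsets of $V_t \sm S_t$, so their numbers of non-empty subsets add
up to at most $2^{|V_t \sm S_t|} - 1$. By~\eqref{shrink}, the two copies of~$t$
together contribute no more than~$t$ did. Since $(A,B)$ breaks~$V_r$, we have
$|V_r^A| = |V_r \sm B| + |Z| < |V_r|$ and likewise $|V_r^B| < |V_r|$. So the two
copies of~$r$ contribute
\[
2^{|V_r^A|} + 2^{|V_r^B|} - 2^{|Z|} < 2^{|V_r|} .
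\]
The weight has decreased, a contradiction.
\end{proof}

Unbreakability already ensures that the edges added in a torso correspond to
paths in~$G$.

\begin{lemma}\label{tight}
Let $t$ be a non-root node of a rooted \td\ of adhesion at most~$k$. If $V_t$ is
$k$-unbreakable and $V_t \neq S_t$, then any two vertices of~$S_t$ are joined by
a path whose inner vertices lie in~$D_t$.
\end{lemma}

\begin{proof}
Pick $x \in V_t \sm S_t$, and let $C$ be the vertex set of the component
of~$G[D_t]$ containing~$x$. By~(D1), $N(C) \sub S_t$. The separation
$(C \cup N(C),\, V \sm C)$ has order $|N(C)| \leq k$, and its sides contain the
subsets $N(C) \cup \{x\}$ and~$S_t$ of~$V_t$, respectively. As it does not
break~$V_t$, we must have $N(C) = S_t$. So the required paths can be found
through~$C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~(i)]
Take a \td\ as in Lemma~\ref{unbreakable}. As long as some part is contained in
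the part at an adjacent node, contract the edge between them and keep the larger
part. This creates no new parts or adhesion sets. Afterwards Lemma~\ref{tight}
applies to every non-root node, whichever root we choose.

Let $r$ be any node, and take it as the root. Suppose that two vertices of~$V_r$
are separated by a separation $(A,B)$ of order at most~$k$. We show that one of
them has degree less than~$k^2$ in the torso at~$r$. As $V_r$ is
$k$-unbreakable, we may assume that $|V_r \cap A| \leq k$. Let $u$ be the one of
the two vertices that lies in $A \sm B$.

In the torso, $u$ has at most $k-1$ neighbors in~$A$. Any other neighbor~$w$
lies in $B \sm A$, so $uw \notin E$, and hence $u,w \in S_t$ for a child~$t$
of~$r$. The $u$--$w$ path given by Lemma~\ref{tight} has an inner vertex in
$A \cap B$, so $D_t$ meets $A \cap B$. By~(D2), this happens for at most~$k$
children~$t$, and each of them accounts for at most $k-1$ neighbors of~$u$. The
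degree of~$u$ in the torso is therefore at most
\[
(k-1) + k(k-1) = k^2 - 1 .
\]

So no separation of order at most~$k$ separates two vertices of degree at
least~$k^2$ in this torso. Since $G$ has no $(k+1)$-block, there are at most~$k$
such vertices.
\end{proof}

\section{Adhesion and $k$-blocks}\label{adhesion}

The adhesion in Theorem~\ref{main}~(i) cannot be lowered, however much the
degree bound is relaxed.

\begin{proposition}\label{example}
For all $m \geq k \geq 2$ there is a graph with no $(k+1)$-block, each of whose
\td s of adhesion less than~$k$ has a torso with at least~$2k$ vertices of degree
greater than~$m$.
\end{proposition}

\begin{proof}
Start with $k$ disjoint edges $a_1b_1, \dots, a_kb_k$, and call their ends
\emph{hubs}. Add $2m$ disjoint copies of~$K_k$, each with its vertices indexed
$1, \dots, k$. For every~$i$, join the vertex of index~$i$ to~$a_i$ in the
first~$m$ copies and to~$b_i$ in the others. In the resulting graph~$G$, the
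$2k$ hubs have degree $m+1$ and all other vertices have degree~$k$.

Suppose $X$ is a $(k+1)$-block. If $x \in X$ is not a hub, then its $k$
neighbors separate it from all remaining vertices, so $X$ consists of~$x$ and
its neighbors. The same then holds for any other vertex in the copy of~$K_k$
containing~$x$, which is impossible because the two are adjacent to different
hubs. So $X$ consists of hubs. As $|X| \geq k+1 \geq 3$, it contains some $a_i$
and~$b_j$ with $i \neq j$. These are separated by the $k$ vertices of
$\{b_i\} \cup \{a_\ell : \ell \neq i\}$, a contradiction.

For each~$i$, the vertices of index~$i$, including $a_i$ and~$b_i$, induce a
tree. Deleting fewer than~$k$ vertices leaves one of these $k$ disjoint trees
intact. Every remaining non-hub lies in that tree or has a neighbor in it, and
every remaining hub has a remaining non-hub neighbor because $m \geq k$. Thus
$V$ is $(<\!k)$-inseparable. By Lemma~\ref{inpart}, every \td\ of adhesion less
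than~$k$ has $V$ as a part, and the torso there contains~$G$.
\end{proof}

\section{Concluding remarks}\label{remarks}

The applications of the structure theorem in~\cite{LR,W2} use a \td\ that is
also \emph{tight}: any two vertices of an adhesion set are joined, on each side
of the corresponding separation, by a path with no inner vertex in that set. The
decomposition in our proof is tight, since Lemma~\ref{tight} applies to it for
every choice of root. So this form of the theorem holds with the bound~$k^2$ as
well.

Combining part~(i) for~$k$ with part~(ii) for~$k^2$, every graph has a
$(k+1)$-block or a \td\ certifying that its block number is at most~$k^2$.
Wei\ss auer~\cite{W} asked whether the degree bound can be made linear in~$k$ if
each torso is allowed a bounded number of exceptional vertices. Our argument
does not settle this.

\end{document}
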